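\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title[Generic Cusp Forms and Integrable Discrete Series]
{A Short Construction of Generic Cusp Forms from Integrable Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mui\'c proved that an integrable discrete series with a non--zero local Fourier coefficient has a cuspidal realization,
with the corresponding global Fourier coefficient non--zero, for all Hecke congruence subgroups $\Gamma_1(ln)$ with $n$
large. We derive this theorem from one elementary inequality. The proof is self--contained, and includes the convergence
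and the cuspidality of the Poincar\'e series. As an application, we prove the existence of globally generic cuspidal
representations with a given generic integrable Archimedean component, without asymptotic expansions of Whittaker functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal G$ is a semisimple $\mathbb Q$--group such that $G=\mathcal G(\mathbb R)$ is connected and noncompact,
$\mathfrak g$ is the Lie algebra of $G$, and $K\subset G$ is a maximal compact subgroup. The letter $U$ always stands for
the real points of the unipotent radical of a proper $\mathbb Q$--parabolic subgroup, and $\chi$ for a unitary character of
$U$. For a function $\varphi$ on $G$, and a function $f$ on $\Gamma\backslash G$, where $\Gamma$ is a congruence subgroup
with $\chi(U\cap\Gamma)=1$, the local and global Fourier coefficients are
\begin{align*}
\mathcal F^{loc}_{(\chi,U)}(\varphi)(x)&=\int_U\varphi(ux)\overline{\chi(u)}\,du,\\
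\mathcal F_{(\chi,U)}(f)(x)&=\int_{U\cap\Gamma\backslash U}f(ux)\overline{\chi(u)}\,du .
\end{align*}
Here $U\cap\Gamma\backslash U$ has volume one. A space of automorphic forms is called $(\chi,U)$--generic if
$\mathcal F_{(\chi,U)}$ does not vanish on it.

For Whittaker coefficients on quasi--split groups, Khare, Larsen, and Savin (\cite{kls}, Theorem 4.5) showed that a
generic integrable discrete series is the Archimedean component of a globally generic cuspidal representation. Mui\'c
\cite{MuicJFA} allowed general $U$ and $\chi$, and controlled the level. Given a $\mathbb Q$--embedding
$\mathcal G\hookrightarrow SL_M$, put
$$
\Gamma_1(n)=\{\gamma\in G\cap SL_M(\mathbb Z);\ \ \gamma_{ij}\equiv\delta_{ij}\ (\mathrm{mod}\ n)\ \text{ for } i\ge j\}.
$$
We give a short proof of his main result (\cite{MuicJFA}, Theorem 1.3):

\begin{Thm}\label{main}
Suppose that $U$ is the group of all upper triangular unipotent matrices in $G$, and that $\chi$ is trivial on
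$U\cap\Gamma_1(l)$ for some $l\ge1$. Let $\pi$ be an integrable discrete series of $G$ having a $K$--finite matrix
coefficient $\varphi$ with $\mathcal F^{loc}_{(\chi,U)}(\varphi)\neq0$. Then, for every sufficiently large $n$, $\pi$ has a
$(\chi,U)$--generic realization in the space of cusp forms for $\Gamma_1(ln)$.
\end{Thm}

The proof in \cite{MuicJFA} regards $\mathcal F^{loc}_{(\chi,U)}(\varphi)$ as a vector in an induced Banach representation
and proves that it is smooth. It then forms from this vector a second Poincar\'e series, over
$U\cap\Gamma\backslash\Gamma$, proves its convergence, and applies a version of the integral non--vanishing criterion of
\cite{MuicMathAnn} (see \cite{zunar} for a recent form). Finally, real analyticity is used to pass to the ordinary
Poincar\'e series of another matrix coefficient. That the ordinary series is a cusp form is quoted from the classical theory
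\cite{bb}. Cuspidality is usually deduced from Harish--Chandra's theorem on unipotent integrals of matrix coefficients of
discrete series or, as in \cite{MuicMZ}, from Wallach's theorem on constant terms \cite{W0}.

We use none of these results. Our proof rests on the inequality
\begin{equation}\label{key}
\sum_{\gamma\in\Gamma}|\varphi(\gamma x)|\le C\,\|\varphi\|_{L^1(G)},\qquad x\in G,
\end{equation}
where $\varphi(x)=(\pi(x)v,w)$ and $C$ depends neither on $x$ nor on $v$. It shows at once that the Poincar\'e series of
$\varphi$ is a bounded automorphic form (Lemma \ref{bound}). Its uniformity in $v$ forces the constant terms to vanish
(Lemma \ref{cusp}). It also permits a termwise limit in the level, so that the Fourier coefficient of the Poincar\'e series
of $\varphi$ itself tends to $\mathcal F^{loc}_{(\chi,U)}(\varphi)$ (Proposition \ref{limit}). From the representation theory
of $G$ we need only admissibility and its standard consequences.

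Several of the ideas are old. The counting argument behind (\ref{key}) goes back to Godement and Harish--Chandra (see
\cite{bb}, Section 5), and the $L^1$--norm on $\pi$ is used in \cite{MuicMZ}. Shrinking the level while keeping
$U\cap\Gamma$ fixed is the method of \cite{kls}, which follows Henniart, Vign\'eras, and Shahidi \cite{sh}. Limits in the level
of Fourier coefficients of holomorphic Poincar\'e series are computed by dominated convergence in \cite{kst} and
\cite{kumari}. Thus we claim no new idea in Proposition \ref{limit}. The proof of Lemma \ref{cusp} is an Archimedean version
of Jacquet's argument that compactly supported matrix coefficients force Jacquet modules to vanish
(see \cite{casselman}, Section 5). We have not seen it applied to Poincar\'e series. It is what removes the finer theory of
discrete series from the proof.

Theorem \ref{main} is completely proved in Sections \ref{prel}--\ref{fc}. The last two sections are supplements. In Section
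\ref{app} we deduce the adelic theorem (\cite{MuicJFA}, Theorem 1.4), replacing the results of (\cite{W2}, Chapter 15) by a
short estimate. The appendix concerns the hypothesis on $U$. We have stated it in the form in which the proof in
\cite{MuicJFA} uses it, but the wording there could also be read as asking only that $U$ consist of upper triangular unipotent
matrices. We show that the theorem is true in that generality as well (Theorem \ref{wide}).

\section{Preliminaries on Automorphic Forms and Discrete Series}\label{prel}

An automorphic form for a congruence subgroup $\Gamma$ is a smooth function on $\Gamma\backslash G$ which is $K$--finite,
$\mathcal Z(\mathfrak g_{\mathbb C})$--finite, and of uniform moderate growth \cite{BJ}. The last condition holds if all right
derivatives are bounded. A cusp form is an automorphic form $f$ with $\mathcal F_{(1,U)}(f)=0$ for every $U$. We use two
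standard properties of $U$. The quotient $U\cap\Gamma\backslash U$ is compact. There is $H\in\mathfrak g$, with $\ad H$
diagonalizable over $\mathbb R$, such that $\mathfrak u=Lie(U)\ne0$ is the sum of the eigenspaces with positive eigenvalues.

Let $(\pi,\mathcal H)$ be an integrable discrete series, that is, an irreducible unitary representation whose $K$--finite
matrix coefficients lie in $L^1(G)$. We write $xv$ for $\pi(x)v$ and $Xv$ for $d\pi(X)v$. As for any irreducible unitary
representation, the $K$--isotypic components of $\mathcal H$ are finite dimensional. Their sum $\mathcal H_K$ is dense in
$\mathcal H$ and in the Fr\'echet space $\mathcal H^\infty$ of smooth vectors, and it is an irreducible $(\mathfrak g,K)$--module
on which $\mathcal Z(\mathfrak g_{\mathbb C})$ acts by scalars (\cite{W1}, Chapter 3). A realization of $\pi$ is an injective
$(\mathfrak g,K)$--map from $\mathcal H_K$ into automorphic forms.

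\begin{Lem}\label{basic}
\begin{itemize}
\item[(i)] For $w\in\mathcal H_K$ there is $\alpha\in C_c^\infty(G)$ with $\pi(\alpha)w=w$.
\item[(ii)] Every matrix coefficient of $\pi$ vanishes at infinity.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Let $E$ be the projection onto a finite sum of isotypic components containing $w$. It is given by integration against a
function on $K$, so $E\pi(C_c^\infty(G))\subset\pi(C_c^\infty(G))$. An approximate identity shows that $w$ lies in the
closure of $E\pi(C_c^\infty(G))w$. This space is finite dimensional, hence closed.

(ii) A $K$--finite matrix coefficient is integrable and uniformly continuous, so it vanishes at infinity. Any other is a
uniform limit of these.
\end{proof}

\section{On Certain Poincar\'e Series}\label{ps}

In this section we fix a congruence subgroup $\Gamma$, a non--zero $w\in\mathcal H_K$, a function $\alpha$ as in Lemma
\ref{basic}, and a compact set $S=S^{-1}$ containing its support. For $v\in\mathcal H$ put
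$$
\varphi_v(x)=(xv,w),\qquad \|v\|_1=\int_G|\varphi_v(g)|\,dg,\qquad P_\Gamma(v)(x)=\sum_{\gamma\in\Gamma}\varphi_v(\gamma x).
$$
The space $\mathcal B=\{v\in\mathcal H;\ \|v\|_1<\infty\}$ contains $\mathcal H_K$. Since $\varphi_{yv}$ is a right translate
of $\varphi_v$, we have $\|yv\|_1=\|v\|_1$ for $v\in\mathcal B$, and $\|yv-v\|_1\to0$ as $y\to1$.

\begin{Lem}\label{bound}
There is a constant $C$ such that
\begin{equation}\label{est}
\sum_{\gamma\in\Gamma}|\varphi_v(\gamma x)|\le C\|v\|_1,\qquad v\in\mathcal B,\ x\in G.
\end{equation}
The function $P_\Gamma(v)$ is continuous for $v\in\mathcal B$, and $P_\Gamma$ is a $(\mathfrak g,K)$--map from $\mathcal H_K$
into the space of automorphic forms for $\Gamma$.
\end{Lem}
\begin{proof}
From $w=\pi(\alpha)w$ we get $\varphi_v(x)=\int_G\overline{\alpha(y)}\varphi_v(y^{-1}x)\,dy$, so
\begin{equation}\label{mean}
|\varphi_v(x)|\le\|\alpha\|_\infty\int_{Sx}|\varphi_v(g)|\,dg.
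\end{equation}
If $S\gamma x$ meets $S\gamma'x$, then $\gamma'\gamma^{-1}\in S^2$. Hence no point lies in more than $\#(\Gamma\cap S^2)$ of
the sets $S\gamma x$, and (\ref{est}) holds with $C=\|\alpha\|_\infty\,\#(\Gamma\cap S^2)$.

Clearly $P_\Gamma(v)$ is left $\Gamma$--invariant and $P_\Gamma(v)(xy)=P_\Gamma(yv)(x)$. It is continuous because
$|P_\Gamma(v)(xy)-P_\Gamma(v)(x)|\le C\|yv-v\|_1$. For $v\in\mathcal H_K$ and $X\in\mathfrak g$, (\ref{est}) allows termwise
integration, which gives
$$
\int_0^tP_\Gamma(Xv)(x\exp sX)\,ds=P_\Gamma(v)(x\exp tX)-P_\Gamma(v)(x).
$$
Thus $X.P_\Gamma(v)=P_\Gamma(Xv)$. By iteration, $P_\Gamma(v)$ is smooth with bounded right derivatives. It inherits $K$-- and
$\mathcal Z(\mathfrak g_{\mathbb C})$--finiteness from $v$.
\end{proof}

\begin{Lem}\label{cusp}
For $v\in\mathcal H_K$, the function $P_\Gamma(v)$ is a cusp form.
\end{Lem}
\begin{proof}
Take any $U$, and put $F_v=\mathcal F_{(1,U)}(P_\Gamma(v))$ for $v\in\mathcal B$. This function is continuous and left
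$U$--invariant, and
$$
|F_v(x)|\le C\|v\|_1,\qquad F_v(x)=F_{xv}(1).
$$
So it suffices to show that $F_v(1)=0$ for all $v\in\mathcal B$. Suppose instead that $F_v(1)=1$ for some $v$. Let $H$ be as
in Section \ref{prel}, let $a_t=\exp(tH)$ for $t\ge0$, and consider
$$
I_t(\beta)=\int_K\beta(k)F_v(a_tka_t^{-1})\,dk,\qquad\beta\in C(K).
$$

We claim that $I_t(\beta)\to0$ as $t\to\infty$. Since $F_v$ is bounded, the Peter--Weyl theorem lets us assume that $\beta$ is
$K$--finite. Then $T=\int_K\beta(k)\pi(k)\,dk$ maps $\mathcal H$ into a finite sum of isotypic components. So $T$ is a finite
sum $\sum_i(\,\cdot\,,h_i)e_i$ with $h_i\in\mathcal H$, $e_i\in\mathcal H_K$. Fubini's theorem, which applies by (\ref{est}),
gives
$$
I_t(\beta)=F_{Ta_t^{-1}v}(a_t)=\sum_i(a_t^{-1}v,h_i)\,F_{e_i}(a_t).
$$
The functions $F_{e_i}$ are bounded, so the claim follows from Lemma \ref{basic} (ii).

Now write $\mathfrak g=\mathfrak u\oplus\mathfrak q$, where $\mathfrak q$ is the sum of the eigenspaces of $\ad H$ with
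eigenvalues $\le0$. Give $\mathfrak q$ a Euclidean norm in which these are orthogonal. Choose a ball $B\subset\mathfrak q$ about
$0$ such that $\operatorname{Re}F_v\ge1/2$ on $\exp B$, and hence on $\Omega=U\exp B$. The set $\Omega$ is a neighborhood of
$1$ in $G$. Also $a_t\Omega a_t^{-1}\subset\Omega$, because $\Ad(a_t)B\subset B$. If $\beta\ge0$ is supported in
$K\cap\Omega$ and has integral one, then $\operatorname{Re}I_t(\beta)\ge1/2$ for all $t\ge0$. This contradicts the claim.
\end{proof}

\section{On Fourier Coefficients of Poincar\'e Series}\label{fc}

We keep the notation of Section \ref{ps}, and assume that $\chi$ is trivial on $\Delta=U\cap\Gamma$.

\begin{Prop}\label{limit}
Let $\Gamma_n$, $n\ge1$, be congruence subgroups with $\Delta\subset\Gamma_n\subset\Gamma$, such that each element of
$\Gamma-\Delta$ lies in $\Gamma_n$ for only finitely many $n$. Then, for $v\in\mathcal H_K$ and $x\in G$, the integral
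$\mathcal F^{loc}_{(\chi,U)}(\varphi_v)(x)$ converges absolutely, and
$$
\lim_{n\to\infty}\mathcal F_{(\chi,U)}\left(P_{\Gamma_n}(v)\right)(x)=\mathcal F^{loc}_{(\chi,U)}(\varphi_v)(x).
$$
If the right--hand side is non--zero for some $v$ and $x$, then $P_{\Gamma_n}$ is a $(\chi,U)$--generic cuspidal realization
of $\pi$ for all large $n$.
\end{Prop}
\begin{proof}
Let $D$ be a measurable fundamental domain for $\Delta\backslash U$, and put
$$
b(\gamma)=\int_D\varphi_v(\gamma ux)\overline{\chi(u)}\,du,\qquad\gamma\in\Gamma.
$$
By (\ref{est}), $\sum_{\gamma\in\Gamma}\int_D|\varphi_v(\gamma ux)|\,du<\infty$. Since $U\cap\Gamma_n=\Delta$, we have, with
absolute convergence,
$$
\mathcal F_{(\chi,U)}\left(P_{\Gamma_n}(v)\right)(x)=\sum_{\gamma\in\Gamma_n}b(\gamma),\qquad
\mathcal F^{loc}_{(\chi,U)}(\varphi_v)(x)=\sum_{\gamma\in\Delta}b(\gamma).
$$
The first sum tends to the second by dominated convergence on $\Gamma$. If the limit is non--zero, then for large $n$ the image
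of $\mathcal H_K$ under $P_{\Gamma_n}$ is $(\chi,U)$--generic. It consists of cusp forms by Lemma \ref{cusp}, and the map is
injective because $\mathcal H_K$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\varphi(x)=(xv,w)$ with $v,w\in\mathcal H_K$, and take $\Gamma=\Gamma_1(l)$, $\Gamma_n=\Gamma_1(ln)$. An element
$\gamma\in\Gamma$ lies in $\Gamma_n$ exactly when $ln$ divides the integers $\gamma_{ij}-\delta_{ij}$, $i\ge j$. If
$\gamma\in U$, they all vanish and this holds for every $n$. If $\gamma\notin U$, one of them is non--zero and this holds for
finitely many $n$. So Proposition \ref{limit} applies.
\end{proof}

\section{An Application}\label{app}

Let $G=NAK$ be an Iwasawa decomposition. In this section $\chi$ is a unitary character of $N$ which is generic: $d\chi$ is
non--zero on the root space of each simple root of $A$. We assume that $\pi$ is $(\chi,N)$--generic. This means that there is a
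non--zero continuous functional $\lambda$ on $\mathcal H^\infty$ with $\lambda(nv)=\chi(n)\lambda(v)$ for $n\in N$.

The next lemma is obtained in (\cite{MuicJFA}, Section 3) from Wallach's asymptotic estimates. In our proof, the removal of
derivatives along $N$ is in the spirit of estimates of Beuzart-Plessis \cite{bp}, and the use of simple root vectors is
classical (see \cite{W2}, 15.2). The use of Schur orthogonality follows \cite{MuicJFA}, where it is attributed to
Mili\v ci\'c.

\begin{Lem}\label{whit}
There is a $K$--finite matrix coefficient $\varphi$ of $\pi$ with $\mathcal F^{loc}_{(\chi,N)}(\varphi)\neq0$.
\end{Lem}
\begin{proof}
We first show that $x\mapsto\lambda(xv)$ is bounded for $v\in\mathcal H_K$. Write $\mathfrak g=\mathfrak n\oplus\mathfrak q$,
where $\mathfrak q$ is the opposite minimal parabolic subalgebra. Choose $\beta\in C_c^\infty(N)$ with
$\int_N\beta\chi=1$, so that $\lambda(v)=\lambda(\pi(\beta)v)$ on $\mathcal H^\infty$. For
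$T\in\mathcal U(\mathfrak g_{\mathbb C})$, the Poincar\'e--Birkhoff--Witt theorem gives a finite sum
$\Ad(n^{-1})T=\sum_ip_i(n)X_iY_i$, with $p_i\in C^\infty(N)$, $X_i\in\mathcal U(\mathfrak n_{\mathbb C})$, and $A$--eigenvectors
$Y_i\in\mathcal U(\mathfrak q_{\mathbb C})$. Integration by parts on $N$ yields
$$
T\pi(\beta)v=\sum_i\pi(\beta_i)Y_iv,\qquad\beta_i\in C_c^\infty(N).
$$
By continuity, $|\lambda|$ is bounded by a finite sum of seminorms $\|Tv\|$. Hence it is bounded by a finite sum
$q(v)=\sum_i\|Y_iv\|$ with $A$--eigenvectors $Y_i\in\mathcal U(\mathfrak q_{\mathbb C})$.

For $a\in A$, let $m(a)$ be the largest of $1$ and the numbers $a^\sigma$, $\sigma$ a simple root. The eigenvalue of
$\Ad(a^{-1})$ on $Y_i$ is a monomial in these numbers. So there is an integer $r\ge0$ such that
$$
|\lambda(av)|\le m(a)^rq(v),\qquad a\in A,\ v\in\mathcal H^\infty.
$$
If $m(a)=1$, this is the bound we want. Otherwise $m(a)=a^\sigma$ for some $\sigma$. With a root vector $X_\sigma$ such that
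$|d\chi(X_\sigma)|=1$, we get
$$
|\lambda(av)|=m(a)^{-r}|\lambda(aX_\sigma^rv)|\le q(X_\sigma^rv).
$$
Thus $\lambda(av)$ is bounded on $A$. For $K$--finite $v$, it follows that $\lambda(xv)$ is bounded on $G=NAK$.

Now choose $v\in\mathcal H_K$ with $\lambda(v)\ne0$, put $\varphi(x)=(xv,v)$, and take $\alpha\in C_c^\infty(G)$ with
$\pi(\alpha)v=v$. Then $\overline{\varphi(x)}=\int_G\alpha(y)\overline{\varphi(y^{-1}x)}\,dy$. Since
$\pi(\alpha):\mathcal H\to\mathcal H^\infty$ is continuous, $\lambda\circ\pi(\alpha)=(\,\cdot\,,z)$ for some $z\in\mathcal H$,
and $(v,z)=\lambda(v)$. Fubini's theorem and Schur orthogonality give
$$
\int_G\overline{\varphi(x)}\lambda(xv)\,dx=\int_G\overline{\varphi(x)}\,(xv,z)\,dx=\frac{(v,v)(v,z)}{d(\pi)}\neq0,
$$
where $d(\pi)$ is the formal degree. The first integral converges absolutely, and it equals
$\int_{N\backslash G}\overline{\mathcal F^{loc}_{(\chi,N)}(\varphi)(x)}\,\lambda(xv)\,dx$.
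\end{proof}

Let $\mathbb A=\mathbb R\times\mathbb A_f$ be the adeles of $\mathbb Q$. Suppose that $\mathcal G$ has a Borel subgroup over
$\mathbb Q$, with unipotent radical $\mathcal N$, and take $N=\mathcal N(\mathbb R)$. A generic unitary character $\eta$ of
$\mathcal N(\mathbb Q)\backslash\mathcal N(\mathbb A)$ restricts to a generic character $\eta_\infty$ of $N$. We recover
(\cite{MuicJFA}, Theorem 1.4), which is a form of (\cite{kls}, Theorem 4.5).

\begin{Thm}\label{adelic}
Every $(\eta_\infty,N)$--generic integrable discrete series $\pi$ is the Archimedean component of an irreducible
$\eta$--generic cuspidal automorphic representation of $\mathcal G(\mathbb A)$.
\end{Thm}
\begin{proof}
Choose an open compact subgroup $L\subset\mathcal G(\mathbb A_f)$ such that $\eta$ is trivial on
$N_0=L\cap\mathcal N(\mathbb A_f)$. Let $J_1\supset J_2\supset\cdots$ be open normal subgroups of $L$ forming a basis of
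neighborhoods of $1$. The groups $L_n=N_0J_n$ decrease to $N_0$. Hence Proposition \ref{limit} applies to $U=N$,
$\chi=\eta_\infty$, $\Gamma=\mathcal G(\mathbb Q)\cap L$, and $\Gamma_n=\mathcal G(\mathbb Q)\cap L_n$. By Lemma \ref{whit}, we
obtain an $(\eta_\infty,N)$--generic cuspidal realization of $\pi$ for some $\Gamma_n$.

Extend each of its forms to a function on $\mathcal G(\mathbb Q)\backslash\mathcal G(\mathbb A)/L_n$ supported on
$\mathcal G(\mathbb Q)GL_n$. For the unipotent radical $\mathcal N'$ of a $\mathbb Q$--parabolic subgroup, strong approximation
gives $\mathcal N'(\mathbb A)=\mathcal N'(\mathbb Q)\mathcal N'(\mathbb R)(L_n\cap\mathcal N'(\mathbb A_f))$. So, at points of
$G$, the adelic constant terms and the $\eta$--coefficient agree with the classical ones. A constant term at any other point
either has zero integrand, or equals a constant term along a rational conjugate of $\mathcal N'$ at a point of $G$. Thus the
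extensions are cusp forms, and one of them is $\eta$--generic. Their $\mathcal G(\mathbb A_f)$--translates span a module which,
over $(\mathfrak g,K)$, is a sum of copies of $\mathcal H_K$. The space of cusp forms is a semisimple
$(\mathfrak g,K)\times\mathcal G(\mathbb A_f)$--module \cite{BJ}, so this module has an irreducible $\eta$--generic summand.
\end{proof}

\section{Appendix: Some Remarks on Smaller Unipotent Radicals}\label{appendix}

Let $V$ be the group of all upper triangular unipotent matrices in $G$. Here we assume only that $U\subset V$. When
$U\neq V$, the limit in Proposition \ref{limit} has additional terms, and we must show that they do not always cancel the main
one.

Let $P=G_0U$ be a Levi decomposition of the parabolic subgroup with unipotent radical $U$. We use the standard grading
$\mathfrak g=\bigoplus_{i\in\mathbb Z}\mathfrak g_i$ by eigenvalues of some $\ad H$, in which $\mathfrak g_0=Lie(G_0)$,
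$\mathfrak u=\bigoplus_{i\ge1}\mathfrak g_i$, and $[\mathfrak u,\mathfrak u]=\bigoplus_{i\ge2}\mathfrak g_i$. The invariant form
$\tr(XY)$ is non--degenerate on $\mathfrak g$ and vanishes on $Lie(V)$. Hence $Lie(V)\subset\mathfrak u^\perp=Lie(P)$, and
$V\subset P$. Let $R$ be the stabilizer of $\chi$ in $G_0$, and put $\mathfrak r=Lie(R)$, $\mathfrak s=\mathfrak r\cap Lie(V)$.
We have $d\chi(X)=\sqrt{-1}\tr(fX)$ for a unique $f\in\mathfrak g_{-1}$. So $R$ is the centralizer of $f$ in $G_0$, and
$V\cap R=\exp\mathfrak s$.

\begin{Lem}\label{expand}
There is $Y\in\mathfrak r$, with $\ad Y$ diagonalizable over $\mathbb R$, such that $\mathfrak s$ lies in the sum of the
eigenspaces with positive eigenvalues.
\end{Lem}
\begin{proof}
If $f=0$, put $e=h=0$. Otherwise take an $\mathfrak{sl}_2$--triple $(e',h',f)$, and let $h$ be the component of $h'$ in
$\mathfrak g_0$. Then $h\in[\mathfrak g,f]$ and $[h,f]=-2f$. By Morozov's lemma (\cite{bourbaki}, Chapter VIII, \S 11), such a
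pair extends to a triple $(e,h,f)$, and we may replace $e$ by its component in $\mathfrak g_1$.

The element $Z=2H-h$ commutes with the triple, so it lies in $\mathfrak r$. On $\mathfrak r\subset\ker\ad f$, the operator
$\ad Z=-\ad h$ has non--negative eigenvalues. Write $\mathfrak r=\mathfrak r_0\oplus\mathfrak r_+$ for the zero and positive
parts. Then $\mathfrak r_0$ is the centralizer of $Z$ and of the triple, so it is the Lie algebra of a reductive
$\mathbb R$--group. The projection $\mathfrak r\to\mathfrak r_0$ is $\lim_{t\to-\infty}e^{t\ad Z}$. It therefore maps
$\mathfrak s$ onto a Lie algebra $\mathfrak s_0$ of nilpotent matrices.

A unipotent $\mathbb R$--subgroup of a connected reductive $\mathbb R$--group lies in the unipotent radical of a parabolic
$\mathbb R$--subgroup \cite{BT}. So there is $Y_0\in\mathfrak r_0$, with $\ad Y_0$ diagonalizable over $\mathbb R$, such that
$\mathfrak s_0$ lies in the sum of its positive eigenspaces. As $\mathfrak s\subset\mathfrak s_0+\mathfrak r_+$ and
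$[Y_0,Z]=0$, we can take $Y=Y_0+cZ$ with $c$ large.
\end{proof}

\begin{Thm}\label{wide}
Theorem \ref{main} remains true if $U$ is only contained in $V$.
\end{Thm}
\begin{proof}
Choose $v,w\in\mathcal H_K$ and $x\in G$ such that
$$
\psi(g)=\int_U(guxv,w)\overline{\chi(u)}\,du
$$
is non--zero at $g=1$. Put $\Delta'=V\cap\Gamma_1(l)$ and $\Delta=U\cap\Gamma_1(l)$, and let $p\in RU$. In Section \ref{ps} we
used only that $w$ is fixed by some $\pi(\alpha)$ and that $\mathcal H_K\subset\mathcal B$. Both properties pass to $pw$. Form
the Poincar\'e series of $v$ for $\Gamma_1(ln)$ with $pw$ in place of $w$. As in Section \ref{fc}, its Fourier coefficient at
$px$ tends to the absolutely convergent sum
$$
\sum_{\delta\in\Delta'/\Delta}\int_U(\delta upxv,pw)\overline{\chi(u)}\,du=j(p)\sum_{\delta\in\Delta'/\Delta}\psi(p^{-1}\delta p),
$$
where $j(p)>0$ is a Jacobian. It suffices to find $p$ for which this is non--zero. Suppose that there is none.

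For $p=um$, with $u\in U$ and $m\in R$, we have
$$
\psi(p^{-1}\delta p)=\psi(m^{-1}\delta m)\,\chi(\delta^{-1}u^{-1}\delta u).
$$
As a function of $u$, the last factor is a character of the vector group $U/[U,U]$. It is trivial exactly when
$\delta\in RU$. Averaging over large balls in $U/[U,U]$, we see that the sum of the terms $\psi(m^{-1}\delta m)$ with
$\delta\in RU$ is zero. These terms are indexed by $\Lambda=R\cap\Delta'U\subset\exp\mathfrak s$, a group which is discrete
because $\Delta$ is cocompact in $U$. Take $m=\exp(-tY)$, with $Y$ from Lemma \ref{expand}, and put
$\Lambda_t=m^{-1}\Lambda m$. Since $|\psi|$ is right $U$--invariant,
\begin{equation}\label{tail}
|\psi(1)|\le\sum_{1\neq\nu\in\Lambda_t}|\psi(\nu)|\le C'\sum_{1\neq\nu\in\Lambda_t}\int_{S\nu U}|\varphi_{xv}(g)|\,dg .
\end{equation}
The second inequality, with $C'=\|\alpha\|_\infty\operatorname{vol}(U\cap S^2)$, comes from integrating (\ref{mean}) over
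$\nu U=U\nu$. Here we use that conjugation by the unipotent element $\nu$ preserves $du$.

The non--zero elements of $\log\Lambda\subset\mathfrak s$ are bounded away from $0$. So, by Lemma \ref{expand},
$\Lambda_t-\{1\}$ avoids any given compact set once $t$ is large. It then also avoids $QU$ for any given compact
$Q\subset G$, because $G_0\cap QU$ is compact. Hence, for large $t$, the sets $S\nu U$ in (\ref{tail}) are pairwise disjoint
and avoid any given compact set. As $\varphi_{xv}\in L^1(G)$, the right--hand side of (\ref{tail}) tends to zero. This
contradicts $\psi(1)\ne0$.
\end{proof}

\end{document}
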